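# The sharp Nitsche inequality on nonpositively curved surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose an annulus of conformal modulus $T$ is mapped by a harmonic homeomorphism onto a geodesic annulus with radii $a<b$ in a simply connected surface of nonpositive curvature. We prove that $b\ge a\cosh T$, with equality only for Nitsche's critical map into a flat disc. No symmetry of the metric is assumed. We also prove a sharp bound for noninjective maps into Hadamard manifolds of any dimension. For curvature at most $-1$, we determine the optimal exponential growth rate of $b$ for all $a$ outside a discrete set. This rate is a step function of $a$.

## 1. Introduction

Let $C_T=(0,T)\times\mathbb R/2\pi\mathbb Z$ be the flat cylinder with coordinates $(t,\tau)$. It is conformally equivalent to the annulus $1<|z|<e^T$, and $T$ is its modulus. We write
$$\langle u\rangle=\frac1{2\pi}\int_0^{2\pi}u\,d\tau .$$

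A *Hadamard manifold* is a complete simply connected Riemannian manifold $M$ with curvature $K\le0$. Fix $p\in M$, and put $\rho=d(p,\cdot)$ and $A(a,b)=\{a<\rho<b\}$ for $0<a<b$. Nitsche's problem asks how large $T$ can be if there is a harmonic homeomorphism of $C_T$ onto $A(a,b)$.

### Previous results

**Flat targets.** For $M=\mathbb C$, Nitsche [N] conjectured in 1962 that $b\ge a\cosh T$. Equality holds for the map $a\cosh t\,e^{i\tau}$. After partial results of Lyzzaik, Weitsman and Kalaj, the conjecture was proved by Iwaniec, Kovalev and Onninen [IKO].

Deng, Li, Liu and Ma [DLLM] recently proved its analogue in $\mathbb R^n$. They also proved the conjecture from [IKO] that $b\ge a\cosh(T/2)$ for noninjective planar maps with nonzero winding number. These proofs rely on the linearity of Laplace's equation, through Fourier series or Poisson kernels.

**Curved targets.** For surfaces with $K\le-\kappa^2\le0$, Kalaj [K1] proved
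$$b\ \ge\ a+\frac{\sinh\kappa a}{\kappa}\cdot\frac{T^2}{2},\tag{1}$$
which reads $b/a\ge1+T^2/2$ when $\kappa=0$. He also proved a version for positive upper curvature bounds.

For the hyperbolic plane, let $L_*(a,b)$ be the supremum of the admissible moduli $T$. In [K2], Kalaj showed that radial maps are extremal when $b-a$ is small, but not when $b$ is large. He proved that $L_*(a,b)$ is comparable to $\log b$ as $b\to\infty$, and extended the upper bound, with an unspecified constant, to $K\le-1$. He left the leading coefficient open.

To our knowledge, every previous sharp bound valid for all moduli concerns flat targets.

### New results

On a Hadamard surface, let $2\pi\ell$ be the length of the circle $\Gamma=\{\rho=a\}$. Then $\ell\ge a$, and $\ell\ge\kappa^{-1}\sinh\kappa a$ if $K\le-\kappa^2$.

**Theorem 1.** *Let $M$ be a Hadamard surface and let $\Omega\subset M$ be a simply connected domain containing $\bar B=\{\rho\le a\}$. Let $f:C_T\to\Omega\setminus\bar B$ be a harmonic homeomorphism, with the ends labelled so that $\rho\circ f\to a$ as $t\to0$. Then*
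$$y(t):=\langle(\rho\circ f)^2\rangle^{1/2}\ \ge\ a+\ell(\cosh t-1),\qquad 0<t<T.\tag{2}$$
*In particular, if the target is $A(a,b)$, then*
$$b\ \ge\ a+\ell(\cosh T-1)\ \ge\ a\cosh T .$$
*Suppose equality holds in (2) at some $t_1\in(0,T]$, where $y(T)$ means $y(T-)$. Then the ball $\{\rho<a\cosh t_1\}$ is flat and*
$$f(t,\tau)=\exp_p(a\cosh t\,e^{i\tau})\qquad(t<t_1)$$
*for some linear isometry $T_pM\cong\mathbb C$.*

Thus $T^2/2$ in (1) can be replaced by $\cosh T-1$, and for the class $K\le0$ this is optimal. For $M=\mathbb C$ we obtain a short new proof of the theorem of [IKO], including its integral-mean form.

Theorem 1 also holds in the local setting of [K1], namely a ball with $K\le0$ onto which $\exp_p$ is a diffeomorphism. Indeed, every smaller ball extends to a Hadamard surface: multiply $K$ by a radial cutoff and solve the Jacobi equation.

**Theorem 2.** *Let $M$ be a Hadamard manifold of any dimension, and let $f:C_T\to\{a\le\rho\le b\}$ be harmonic. Suppose every loop $f(t,\cdot)$ has length at least $2\pi a$. Then*
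$$b\ge a\cosh(T/2).$$
*The length hypothesis holds whenever $\dim M=2$ and $f$ has nonzero winding number about $p$.*

This is sharp, as the planar map $a\cosh(t-T/2)\,e^{i\tau}$ shows.

For the third result, let $\alpha(a)=\arcsin(1/\cosh a)$ be the hyperbolic angle of parallelism, and set
$$n(a)=\lceil\pi/\alpha(a)\rceil\ge3 .$$

**Theorem 3.** *Let $M$ be a Hadamard surface with $K\le-1$. Let $f:C_T\to\{a\le\rho\le b\}$ be harmonic, with nonzero winding number about $p$, and suppose that $\rho\circ f\to a$ uniformly as $t\to0$. Then*
$$b\ge c(a)\,e^{n(a)T/2},\tag{3}$$
*where $c(a)>0$ depends only on $a$. In the hyperbolic plane, if $\pi/\alpha(a)\notin\mathbb Z$, then*
$$L_*(a,b)=\frac{2}{n(a)}\log b+O_a(1)\qquad(b\to\infty).\tag{4}$$

This answers the question in [K2] for all $a$ outside a discrete set. For example, the coefficient is $2/3$ for $0<a<\frac12\log3$. The lower bound in (4) is Kalaj's construction, and the matching upper bound is new. Positive curvature is not treated in this paper.

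### Method

We compare $f$ with all its reflections in the source. The mean chord length
$$D(t,s)=\big\langle d\big(f(t,\tau+s),f(t,\tau-s)\big)\big\rangle$$
is subharmonic in $(t,s)$, and it is harmonic for the critical map when $0<s<\pi$. The maximum principle for $D$ replaces the linear theory and gives a sharp lower bound for the angular energy.

Two differential inequalities convert that bound into (2). For $t\le\pi$ we measure distances from $p$. For $t\ge\pi$ we measure them from the moving barycentre of the loop $f(t,\cdot)$.

The use of quadratic means comes from [IKO]. The concavity step in Proposition 9 was suggested by the spherical-cap argument in the first version of [DLLM]. Theorem 3 uses Carleman's method [C].

## 2. Three lemmas in Hadamard manifolds

We use the following standard facts; see [BH] for the comparison geometry.

* The distance $d$ is convex on $M\times M$ and smooth off the diagonal.
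* The function $\Phi=d^2/2$ is smooth on $M\times M$, and the Hessian of $\Phi(\cdot,q)$ is at least the metric tensor.
* **Reshetnyak's majorization theorem** [R]. Let $\gamma$ be a closed rectifiable curve in $M$. There are a compact convex set $F\subset\mathbb C$ (possibly degenerate), a parametrization $\tilde\gamma$ of its boundary, and a 1-Lipschitz map $P:F\to M$ such that $P\circ\tilde\gamma=\gamma$ and corresponding subarcs have equal length.

For a harmonic map $f:C_T\to M$, define $D$ and $y$ as above, and put
$$r(t)=\langle|f_\tau|^2\rangle^{1/2},\qquad \sigma(t)=\min_{q\in M}\langle d(f,q)^2\rangle^{1/2}\le y(t).$$

The first lemma is known. It is Lükő's chord inequality [L] together with Wirtinger's inequality, transferred to $M$ by majorization; compare [G].

**Lemma 4.** *We have $D(t,s)\le2r(t)\sin s$ for $0\le s\le\pi$, and $\sigma(t)\le r(t)$.*

*Proof.* Majorize $\gamma=f(t,\cdot)$ and write $\tilde\gamma=\sum c_ke^{ik\tau}$. Since $|\tilde\gamma'|=|\gamma'|$ almost everywhere, $r^2=\sum k^2|c_k|^2$. Using $|\sin ks|\le|k|\sin s$, we get
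$$D^2\le\langle|\tilde\gamma(\tau+s)-\tilde\gamma(\tau-s)|^2\rangle=4\sum|c_k|^2\sin^2ks\le4r^2\sin^2s .$$
Also $c_0\in F$, so $\sigma^2\le\langle d(\gamma,P(c_0))^2\rangle\le\sum_{k\ne0}|c_k|^2\le r^2$. ∎

**Lemma 5 (reflection comparison).** *Let $f$ be continuous on $[t_0,t_1]\times\mathbb R/2\pi\mathbb Z$ and harmonic in the interior. Let $h''=h$, and suppose that*
$$D(t_i,s)\le2h(t_i)\sin s\qquad(i=0,1,\quad 0\le s\le\pi).$$
*Then $\langle|f_\tau|\rangle\le h(t)$ for $t_0<t<t_1$.*

*Proof.* For fixed $\tau$, the map
$$(t,s)\mapsto\big(f(t,\tau+s),f(t,\tau-s)\big)$$
is harmonic into $M\times M$. Its composition with $d$ is continuous and nonnegative. Where positive, it is smooth and subharmonic, by convexity of $d$. It is therefore subharmonic everywhere, as in [SY]. Averaging over $\tau$ shows that $D$ is subharmonic.

The function $2h(t)\sin s$ is harmonic, and both it and $D$ vanish at $s=0$ and $s=\pi$. The maximum principle on $[t_0,t_1]\times[0,\pi]$ gives $D\le2h(t)\sin s$. Divide by $2s$ and let $s\downarrow0$. ∎

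**Lemma 6.** *Suppose no loop $f(t,\cdot)$ is constant. Then $y$ and $\sigma$ are positive and smooth, and*
$$\tfrac12(y^2)''\ge\langle|f_t|^2\rangle+r^2,\qquad \sigma'^2\le\langle|f_t|^2\rangle,\tag{5}$$
$$yy''\ge r^2,\qquad\sigma\sigma''\ge r^2.\tag{6}$$
*Consequently,*
$$y''+y\ge2r,\qquad\sigma''+\sigma\ge2r,\qquad\sigma''\ge r.\tag{7}$$

*Proof.* The first inequality in (5) is the average of $\Delta\Phi(f,p)\ge|f_t|^2+|f_\tau|^2$.

The function $q\mapsto\langle\Phi(f(t,\cdot),q)\rangle$ is smooth and proper, with positive definite Hessian. Its unique minimizer, the barycentre, is smooth in $t$ by the implicit function theorem. At the barycentre,
$$\langle\nabla_q\Phi(f,q)\rangle=0.\tag{8}$$
Hence $\sigma\sigma'=\langle d\Phi(f_t,0)\rangle$, and Cauchy–Schwarz gives the second inequality in (5).

To prove (6), let $q(t)$ be either the constant $p$ or the barycentre. Let $z$ be $y$ or $\sigma$ accordingly, so that $z^2/2=\langle\Phi(f,q)\rangle$. Put $V=(f_t,q')$ and $W=(f_\tau,0)$. Since $f$ is harmonic,
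$$\Delta\big[\Phi(f,q)\big]=\operatorname{Hess}\Phi(V,V)+\operatorname{Hess}\Phi(W,W)+\nabla_q\Phi\cdot\nabla_tq'.$$
The last term has mean zero, either because $q$ is constant or by (8). The middle term is at least $|f_\tau|^2$. Therefore
$$zz''+z'^2\ge\langle\operatorname{Hess}\Phi(V,V)\rangle+r^2 .$$

Convexity of $d$ gives $\operatorname{Hess}\Phi\ge0$ and $(d\Phi(V))^2\le2\Phi\operatorname{Hess}\Phi(V,V)$. The latter is trivial on the diagonal. By Cauchy–Schwarz,
$$(zz')^2=\langle d\Phi(V)\rangle^2\le z^2\,\langle\operatorname{Hess}\Phi(V,V)\rangle .$$
The last two displays prove (6). Finally, (7) follows from $r^2/z+z\ge2r$ and $\sigma\le r$. ∎

## 3. Proof of Theorem 1

In geodesic polar coordinates about $p$, the metric is $d\rho^2+G(\rho,\theta)^2d\theta^2$. The ratio $G/\rho$ is nondecreasing in $\rho$ and tends to $1$ as $\rho\to0$. In particular $G$ is increasing in $\rho$, so
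$$\text{every loop in }\{\rho\ge a\}\text{ with nonzero winding number has length at least }2\pi\ell.\tag{9}$$

Let $f$ be as in Theorem 1. By (6), $y$ is convex. Since $y>a=y(0+)$, the limit $y'(0+)$ exists and is finite and nonnegative.

### 3.1. The inner boundary

Parametrize $\Gamma$ by $c:\mathbb R/2\pi\mathbb Z\to\Gamma$ with constant speed $\ell$.

**Lemma 7.** *For all $\xi$ and all $0\le x\le\pi$, we have $d(c(\xi),c(\xi+2x))\le2\ell\sin x$.*

*Proof.* By going around $\Gamma$ in the other direction if necessary, we may assume $x\le\pi/2$. Put $X=c(\xi)$. Let $Y(u)$ be the point at arclength $u\in(0,\pi\ell]$ from $X$ along $\Gamma$, and let $g(u)=d(X,Y(u))$.

Let $\beta$ be the angle at $Y$ in the geodesic triangle $pXY$. The law of cosines in nonpositive curvature gives $a^2\ge a^2+g^2-2ag\cos\beta$. Thus
$$\cos\beta\ge\frac g{2a}\ge\frac g{2\ell}.$$
Since $\Gamma$ is perpendicular to its radii,
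$$|g'|=\sin\beta\le\sqrt{1-g^2/(4\ell^2)} .$$
Hence $\arcsin(g/2\ell)\le u/2\ell$ as long as $g<2\ell$. It follows that $g(u)\le2\ell\sin(u/2\ell)$ on $[0,\pi\ell]$. Take $u=2\ell x$. ∎

**Lemma 8.** *The map $f$ extends continuously to $t=0$. For a suitable orientation of $c$, we have $f(0,\tau)=c(\varphi(\tau))$, where $\varphi$ is continuous and nondecreasing and $\varphi(\tau+2\pi)=\varphi(\tau)+2\pi$.*

*Proof.* This is the classical Courant–Lebesgue argument. By (5) and $y'\ge0$, the map $f$ has finite energy near $t=0$. So around each boundary point $(0,\tau_0)$ there are arbitrarily small semicircles $S$ whose images have arbitrarily small length.

Such an image accumulates on $\Gamma$, so it lies in a small polar rectangle
$$U=\{a<\rho<a+\varepsilon,\ |\theta-\theta_0|<\varepsilon\}.$$
The complement of $U$ in the target is connected and contains a noncontractible loop. Its preimage has the same two properties and misses $S$. It therefore misses the half-disc cut off by $S$. That half-disc is thus mapped into $U$, which proves that $f$ extends continuously.

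For $X\in\Gamma$, take nested polar rectangles $U_k$ centred on the ray through $X$ and shrinking to $X$. The fibre of the extension over $X$ is $\bigcap_k\overline{f^{-1}(U_k)}$. As a nested intersection of compact connected sets, it is nonempty and connected. A continuous surjection of circles with connected fibres is monotone of degree $\pm1$. ∎

### 3.2. The angular energy

**Proposition 9.** *We have $r(t)\ge\ell\cosh t$ for $0<t<T$.*

*Proof.* For $0\le s\le\pi$, the function
$$x(\tau)=\tfrac12\big(\varphi(\tau+s)-\varphi(\tau-s)\big)$$
takes values in $[0,\pi]$. Its mean is $s$, because $\varphi(\tau)-\tau$ is periodic. Lemma 7 and the concavity of the sine give
$$D(0,s)\le2\ell\langle\sin x\rangle\le2\ell\sin s .$$

Fix $t_1\in(0,T)$. Choose $\mu$ so that $h(t)=\ell\cosh t+\mu\sinh t$ satisfies $h(t_1)=r(t_1)$. By Lemma 4, the hypotheses of Lemma 5 hold on $[0,t_1]$. Together with (9), that lemma gives
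$$h(0)=\ell\le\langle|f_\tau|\rangle\le h(t)\qquad(0<t<t_1).$$
Hence $\mu=h'(0)\ge0$, and so $r(t_1)\ge\ell\cosh t_1$. ∎

### 3.3. The inequality

**The range $t\le\pi$.** Put $w=y-a-\ell(\cosh t-1)$, so that $w(0+)=0$ and $w'(0+)\ge0$. By (6) and Proposition 9,
$$w''+w\ \ge\ \frac{(r-y)^2}{y}+2(r-\ell\cosh t)+(\ell-a)\ \ge\ 0.\tag{10}$$
For $t\le\pi$ with $t<T$, it follows that
$$w(t)=w'(0+)\sin t+\int_0^t\sin(t-x)\,(w''+w)(x)\,dx\ \ge\ 0.\tag{11}$$

**The range $t\ge\pi$.** Assume $T>\pi$, and put $v=\sigma-\ell\cosh t$. By (7), Proposition 9 and $\sigma\le y$,
$$v''\ge0,\qquad v''+v\ge0,\qquad v(0+)\le a-\ell\le0 .$$
For small $\varepsilon>0$, integration by parts gives
$$v(\varepsilon)+v(\pi+\varepsilon)=\int_0^\pi(v''+v)(\varepsilon+x)\sin x\,dx\ge0 .$$
Therefore $v(0+)\le0\le v(\pi)$. By convexity, $v\ge0$ on $[\pi,T)$. On that interval,
$$y\ge\sigma\ge\ell\cosh t\ge a+\ell(\cosh t-1).$$
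This proves (2).

### 3.4. Equality

Suppose equality holds at $t_1\in(0,T]$. We first show that
$$\ell=a\quad\text{and}\quad y=r=a\cosh t\ \text{ on }(0,t_1).\tag{12}$$

If $t_1\le\pi$, let $t\uparrow t_1$ in (11). Fatou's lemma gives $w''+w=0$ on $(0,t_1)$. The three nonnegative terms in (10) then vanish, which is (12).

If $t_1>\pi$, the convex function $v$ satisfies $v(0+)\le0$, $v(t_1-)\le0$ and $v(\pi)\ge0$. So $v=0$ on $(0,t_1)$. This gives $\ell=a$ and $\sigma=a\cosh t$. By (5) and Proposition 9,
$$\tfrac12(y^2)''\ge\sigma'^2+r^2\ge a^2\cosh2t=\tfrac12(\sigma^2)''.$$
Thus $y^2-\sigma^2$ is convex and nonnegative, and it tends to zero at both ends of $(0,t_1)$. Hence $y=\sigma=a\cosh t$. Now (6) gives $r\le a\cosh t$, and (12) follows.

Write $f=(\rho,\theta)$ in polar coordinates. From (12) and (5) we get $\langle|f_t|^2\rangle\le y'^2$. On the other hand,
$$y'^2=\frac{\langle\rho\rho_t\rangle^2}{\langle\rho^2\rangle}\le\langle\rho_t^2\rangle\le\langle\rho_t^2+G^2\theta_t^2\rangle=\langle|f_t|^2\rangle .$$
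So equality holds throughout, which forces $\theta_t=0$ and $\rho_t=\rho\,y'/y$. Since $\rho/y\to1$ as $t\to0$, we obtain $\rho=a\cosh t$. Finally,
$$\rho^2=r^2=\langle G^2\theta_\tau^2\rangle\ge\rho^2\langle\theta_\tau^2\rangle\ge\rho^2\langle\theta_\tau\rangle^2=\rho^2 .$$
Hence $\theta_\tau\equiv\pm1$, and $G=\rho$ for $a<\rho<a\cosh t_1$. By monotonicity of $G/\rho$, we have $G=\rho$ on the whole ball. This completes the proof of Theorem 1. ∎

## 4. Noninjective maps and minimal graphs

*Proof of Theorem 2.* Translate $t$ so that it ranges over $(-T/2,T/2)$. Write $\hat g(t)=\frac12(g(t)+g(-t))$ for the even part of a function $g$.

Fix $0<t<T/2$. Apply Lemmas 4 and 5 on $[-t,t]$, with $h(\pm t)=r(\pm t)$. This gives
$$a\le\langle|f_\tau(0,\cdot)|\rangle\le h(0)=\hat r(t)/\cosh t .$$
By (7), the even functions $w=\hat y-a\cosh t$ and $v=\hat\sigma-a\cosh t$ therefore satisfy
$$w''+w\ge0,\qquad v''+v\ge0,\qquad v''\ge0 .$$

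For $0\le t\le\pi/2$ in the domain, variation of constants gives $w(t)\ge w(0)\cos t\ge0$ and $v(t)\ge v(0)\cos t$. If $T>\pi$, the second inequality gives $v(\pi/2)\ge0$. An even convex function is nondecreasing for $t\ge0$, so $w\ge v\ge0$ for $t\ge\pi/2$.

Thus $b\ge\hat y(t)\ge a\cosh t$ for all $0\le t<T/2$. Let $t\uparrow T/2$. The last assertion of the theorem follows from (9). ∎

Nitsche's question arose from minimal graphs. The Euclidean catenoid remains extremal among all nonpositively curved bases.

**Corollary 10.** *Let $M$ be a Hadamard surface. A minimal graph in $M\times\mathbb R$ over $A(a,b)$ has conformal modulus at most $\operatorname{arccosh}(b/a)$. Equality holds exactly when the ball $\{\rho<b\}$ is flat and the graph is the half-catenoid of height $\pm a\operatorname{arccosh}(\rho/a)+\mathrm{const}$.*

*Proof.* The projection of the graph to $M$ is a harmonic homeomorphism onto $A(a,b)$. The modulus is finite, by Theorem 2 applied to subcylinders. So Theorem 1 applies and gives the bound.

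In the equality case, the projection is the critical map. Conformality then forces the height $x$ to satisfy $x_t^2-x_\tau^2=a^2$ and $x_tx_\tau=0$. Hence $x=\pm at+\mathrm{const}$. Conversely, this half-catenoid has the stated modulus. ∎

## 5. Proof of Theorem 3

Put $n=n(a)$. We show that within a bounded time the image enters $n$ disjoint half-planes to a definite depth. Carleman's method then forces growth at rate $n/2$.

### 5.1. Half-planes

For a direction $\beta$ at $p$ and $R>0$, let $Z$ be the point at distance $R$ along the ray $\beta$. Take the complete geodesic through $Z$ perpendicular to this ray. Let $H(\beta,R)$ be its open side not containing $p$.

Every $X\in H(\beta,R)$ is seen from $p$ at an angle less than $\alpha(R)$ from $\beta$. Indeed, the triangle $pZX$ has an obtuse angle at $Z$. Its comparison triangle in $\mathbb H^2$ has angles at least as large, so it is also obtuse at $Z$. The comparison angle at $p$ is then less than the angle of parallelism $\alpha(R)$, and so is the actual angle.

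Define
$$u=\operatorname{dist}\big(f,\,M\setminus H(\beta,R)\big),\qquad Q(t)=\langle u^2\rangle,\qquad \omega(t)=\big|\{\tau:u(t,\tau)>0\}\big|\le2\pi.$$
We have $u\le(\rho\circ f-R)^+$, with equality where $f$ lies on the ray $\beta$. Every loop $f(t,\cdot)$ meets every ray from $p$. In particular it meets the ray opposite to $\beta$, so $u$ vanishes somewhere on each circle.

The signed distance to a geodesic is smooth, and it is convex where it is positive. Thus $u$ is subharmonic, $u^2$ is locally $C^{1,1}$, and $\frac12\Delta u^2\ge|\nabla u|^2$ almost everywhere. In particular, $Q$ is convex.

Where $Q>0$, Cauchy–Schwarz and Wirtinger's inequality on the arcs $\{u>0\}$ give, almost everywhere,
$$\tfrac12Q''\ge\langle u_t^2\rangle+\langle u_\tau^2\rangle\ge\frac{Q'^2}{4Q}+\frac{\pi^2}{\omega^2}Q .$$
Consequently,
$$(\sqrt Q)''\ge\tfrac14\sqrt Q,\qquad Q''\ge\frac{2\pi}{\omega}|Q'|.\tag{13}$$
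The mean value inequality for $u^2$ on a unit disc also gives
$$\max_\tau u(t,\tau)^2\le4\max_{[t-1,t+1]}Q\qquad(1<t<T-1).\tag{14}$$

### 5.2. Constants

We have $(n-1)\alpha(a)<\pi$. So we can choose $a'\in(0,a)$ with
$$\delta:=\frac{\pi}{n-1}-\alpha(a')>0 .$$
Put $\varepsilon=a-a'$. Choose $R_0>a$ with $2\alpha(R_0)\le\delta$, and then $t_1>5$ with
$$\frac\varepsilon4e^{(t_1-5)/2}\ge R_0+2 .$$
Set $t_2=t_1+1$. All these constants depend only on $a$. We may assume $T>t_2+1$, since otherwise (3) follows from $b\ge a$.

### 5.3. Finding $n$ disjoint half-planes

Fix any direction $\beta$, and consider $u$ and $I=\sqrt Q$ for $H(\beta,a')$. On every circle $\max u\ge\varepsilon$, so $I>0$. Also $\limsup_{t\to0}I\le\varepsilon$. By (14), there is $t'\in[3,5]$ with $I(t')\ge\varepsilon/2$.

The first inequality in (13) and the maximum principle on $(0,t_1)$ give
$$\frac\varepsilon2\le I(t')\le\varepsilon e^{-t'/2}+I(t_1)e^{-(t_1-t')/2}.$$
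Since $e^{-3/2}<1/4$, we obtain
$$I(t_1)\ge\frac\varepsilon4e^{(t_1-5)/2}\ge R_0+2 .$$
Hence the loop $f(t_1,\cdot)$ contains a point of $H(\beta,a')$ with $\rho\ge R_0+2$.

Let $\Theta$ be the set of directions of the points of this loop with $\rho\ge R_0+2$. We have shown that every direction is at angle less than $\alpha(a')$ from some element of $\Theta$.

Choose a maximal $\delta$-separated subset of $\Theta$. The open arcs of radius $\alpha(a')+\delta=\pi/(n-1)$ about its elements cover the circle of directions. So it has at least $n$ elements $\beta_1,\dots,\beta_n$. Because $2\alpha(R_0)\le\delta$, the half-planes $H(\beta_j,R_0)$ are pairwise disjoint.

### 5.4. Growth

Let $u_j,Q_j,\omega_j$ correspond to $H(\beta_j,R_0)$. Each $Q_j$ is convex and vanishes near $t=0$, so it is nondecreasing. Since $\max_\tau u_j(t_1,\tau)\ge2$, inequality (14) gives $Q_j(t_2)\ge1$. By convexity, $Q_j'(t_2)\ge1/t_2$.

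Disjointness gives $\sum_j\omega_j\le2\pi$. By (13) and Cauchy–Schwarz, for almost every $t\ge t_2$,
$$\sum_{j=1}^n(\log Q_j')'\ge2\pi\sum_{j=1}^n\frac1{\omega_j}\ge n^2 .$$
Integrating from $t_2$ to $T-1$, we find an index $j$ with
$$Q_j'(T-1)\ge t_2^{-1}e^{n(T-1-t_2)} .$$
Since $Q_j$ is convex and $0\le Q_j\le b^2$, we also have $Q_j'(T-1)\le b^2$. This proves (3).

### 5.5. Sharpness

Kalaj [K2, §4.2] proves the following, using harmonic maps with Hopf differential $z^{N-2}dz^2$. If $N\ge3$ is an integer with $\sinh a<\cot(\pi/N)$, then
$$L_*(a,b)\ge\frac2N\log b-C(a,N)$$
for all sufficiently large $b$.

The condition on $N$ is equivalent to $N>\pi/\alpha(a)$. If $\pi/\alpha(a)\notin\mathbb Z$, we may take $N=n(a)$. Together with (3), this proves (4). ∎

At the exceptional radii, where $\pi/\alpha(a)=m$ is an integer, the same two bounds place all limit points of $L_*(a,b)/\log b$ in $[\frac2{m+1},\frac2m]$. We do not determine the coefficient at those radii.
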